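# A short proof that $A(D)$-free subspaces of endpoint Sobolev spaces are not complemented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curcă and Wojciechowski proved that, under mild conditions on a matrix symbol $A$, the $A(D)$-free fields are not complemented in $W^{l,1}$, $W^{l,\infty}$ or $C^l$ on the torus. We give a short, self-contained proof that treats the three spaces together. It also yields their Wiener theorem for multipliers on the torus, with no restriction on how fast the averaging balls grow.

## 1. Introduction

Functions on $\mathbb T^d$ are complex valued, and integrals over $\mathbb T^d$ and $\mathbb T$ are normalized. We write $D=-i\nabla$, and $m(D)$ for the Fourier multiplier with symbol $m$. For a function space $X$ on $\mathbb T^d$ and a function $A:\mathbb R^d\to M_N(\mathbb C)$, put
$$W_A(X)=\{u\in X^N:\ A(n)\hat u(n)=0\text{ for all }n\in\mathbb Z^d\}.$$

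**Theorem 1** (Curcă–Wojciechowski [CW, Theorem 2]). *Let $d,N\ge2$ and $l\ge0$ be integers. Suppose that*

- *(A1) $A$ is $0$-homogeneous and continuous on $\mathbb S^{d-1}$;*
- *(A2) $\bigcap_{\omega\in\mathbb S^{d-1}}\ker A(\omega)=\{0\}$;*
- *(A3) $A$ is non-invertible on a nonempty open subset of $\mathbb S^{d-1}$.*

*If $X$ is $W^{l,1}(\mathbb T^d)$, $W^{l,\infty}(\mathbb T^d)$ or $C^l(\mathbb T^d)$, then $W_A(X)$ is not complemented in $X^N$.*

### Previous work

Henkin [H] proved the case of gradient fields in $C^l$. For gradients and $l=0$, Kislyakov [K] obtained stronger results. The only proof of the full theorem that I know is the one in [CW]. It deduces the theorem from a Wiener property: averages of a multiplier symbol over large, distant balls have a limit independent of the direction.

In [CW] this property is first proved on $\mathbb R^d$, by two different arguments, and then transferred to the torus.

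- For $C^l$ and $W^{l,\infty}$, the proof uses Wiener's lemma and a rigidity theorem for homogeneous multipliers.
- For $W^{l,1}$, two Riesz product constructions in the style of [KW] show that directional limits exist. The Bonami–Poornima theorem [BP], which rests on Ornstein's non-inequality [O], then shows that these limits agree.

### What is new

The contribution here is a direct proof of the Wiener property on the torus. It needs no Riesz products, transference or Wiener lemma, and it does not invoke [BP], [O] or any substitute for them. Its only outside inputs are textbook facts, such as the Arzelà–Ascoli, Hahn–Banach and Riesz representation theorems.

Write $\mathbb E_{n\in Q}$ for the average over a finite set $Q$. Say that cubes $Q_j=\nu_j+\{1,\dots,r_j\}^d\subset\mathbb Z^d$ *escape in the direction* $\omega\in\mathbb S^{d-1}$ if
$$r_j\to\infty,\qquad |\nu_j|/r_j\to\infty,\qquad \nu_j/|\nu_j|\to\omega .$$
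Then $|n|\to\infty$ and $n/|n|\to\omega$ uniformly for $n\in Q_j$. Such cubes exist for every $\omega$.

**Theorem 2.** *Let $d\ge2$, $l\ge0$ and $m:\mathbb Z^d\to\mathbb C$. Suppose that, for some $C>0$ and all trigonometric polynomials $u$,*
$$\|m(D)u\|_{W^{l,1}}\le C\|u\|_{W^{l,1}}.\tag{1}$$
*Then there is $\gamma\in\mathbb C$ such that $\mathbb E_{n\in Q_j}m(n)\to\gamma$ for every escaping sequence of cubes, whatever its direction.*

The proof adapts the convexity approach to Ornstein's theorem of Kirchheim–Kristensen [KK] and Kazaniecki–Stolyarov–Wojciechowski [KSW]. Those papers treat differential operators, whereas $m(D)$ is nonlocal and its symbol has no assumed homogeneity or limits. The new point is that the integrand $C|a|-|b|$ expressing (1) is concave in $b$, and that this concavity can be kept throughout. Jensen's inequality then replaces the symbol by its averages.

Step 3 below follows the blow-up argument of [KK] and the cosine test for convexity of [KSW]; both are proved in full. The use of minimal functions is borrowed from the proof of the Hahn–Banach theorem by minimal sublinear functionals. Section 2 follows the outline of [CW], which combines the classical averaging of projections [R] with an idea credited there to Kahane. A trace replaces the pseudoinverse computation of [CW].

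## 2. Theorem 2 implies Theorem 1

We norm $X$ and $X^N$ by the sum of the $L^1$, respectively $L^\infty$, norms of all derivatives of order at most $l$ of all components. Suppose that $P$ is a bounded projection of $X^N$ onto $W_A(X)$.

For $n\in\mathbb Z^d$ and $z\in\mathbb C^N$, let $M(n)z$ be the $n$-th Fourier coefficient of $P(e^{in\cdot x}z)$. Then $M(n)$ maps into $\ker A(n)$ and is the identity on it. Hence
$$A(n)M(n)=0,\qquad \operatorname{tr}M(n)=\dim\ker A(n).\tag{2}$$

Let $\tau_su=u(\cdot+s)$. For a $\mathbb C^N$-valued trigonometric polynomial $u$,
$$M(D)u(x)=\int_{\mathbb T^d}(P\tau_su)(x-s)\,ds,$$
as one checks on $u=e^{in\cdot x}z$. The same formula holds for derivatives of order at most $l$, so Minkowski's inequality gives $\|M(D)u\|_{X^N}\le\|P\|\,\|u\|_{X^N}$.

Every entry $m$ of $M$ satisfies (1). This is immediate if $X=W^{l,1}$. In the other two cases, for $|\beta|\le l$, the functional $u\mapsto D^\beta m(D)u(0)$ is bounded by $\|P\|\sum_{|\alpha|\le l}\|D^\alpha u\|_\infty$. The Hahn–Banach and Riesz theorems give finite measures $\mu_{\alpha\beta}$ such that
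$$D^\beta m(D)u(x)=\sum_{|\alpha|\le l}\int D^\alpha u(x+s)\,d\mu_{\alpha\beta}(s)$$
holds at $x=0$, and hence by translation at every $x$. Taking $L^1$ norms gives (1).

By Theorem 2, there is a single matrix $\Gamma$ with $\mathbb E_{n\in Q_j}M(n)\to\Gamma$ for all escaping cubes. If their direction is $\omega$, then (2), (A1) and the boundedness of $M$ give
$$A(\omega)\Gamma=\lim_j\mathbb E_{n\in Q_j}\big(A(\omega)-A(n)\big)M(n)=0.$$
So $\Gamma=0$ by (A2). Now take $\omega$ in the open set of (A3). By (2), $\operatorname{tr}M\ge1$ on $Q_j$ for large $j$. Thus $\operatorname{tr}\Gamma\ge1$, a contradiction. ∎

## 3. Proof of Theorem 2

### Setup

Testing (1) on characters shows that $m$ is bounded. Let $\Sigma$ be the set of triples $\sigma=(\omega,\gamma_+,\gamma_-)$ such that $\mathbb E_{n\in Q_j}m(\pm n)\to\gamma_\pm$ for some cubes escaping in the direction $\omega$. Since $r_j\to\infty$, those cubes also satisfy
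$$\mathbb E_{n\in Q_j}m(q\pm n)\to\gamma_\pm\qquad\text{for each }q\in\mathbb Z^d.\tag{3}$$
Every escaping sequence has a subsequence that produces a triple. So every $\omega$ occurs in $\Sigma$, and it suffices to prove that **$\gamma_+$ is the same for all triples.**

Let $H=\mathbb C^{\{\alpha:\,|\alpha|\le l\}}$, with the $\ell^1$ norm $|\cdot|$. Put $p(\xi)=(\xi^\alpha)_{|\alpha|\le l}\in H$. Let $v(\xi)$ be $p(\xi)$ with the coordinates $|\alpha|<l$ replaced by zero. Define
$$Ju=\big(p(D)u,\ p(D)m(D)u\big),\qquad V(a,b)=C|a|-|b|\quad(a,b\in H).$$
Call a continuous function $F:H^2\to\mathbb R$ *admissible* if $\int F(Ju)\,dx\ge0$ for all trigonometric polynomials $u$. Inequality (1) says that $V$ is admissible.

To each $\sigma\in\Sigma$, writing $v=v(\omega)\neq0$, attach the loop
$$c_\sigma(\theta)=\sum_\pm e^{\pm i\theta}(v,\gamma_\pm v)=y_\sigma\cos\theta+w_\sigma\sin\theta\qquad(\theta\in\mathbb T),$$
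where
$$y_\sigma=\big(2v,(\gamma_++\gamma_-)v\big),\qquad w_\sigma=\big(0,\,i(\gamma_+-\gamma_-)v\big).$$

Let $\mathcal K$ be the set of functions $F\le V$ on $H^2$ that are

- $1$-Lipschitz for the norm $\|(a,b)\|=C|a|+|b|$;
- positively homogeneous, meaning $F(\lambda z)=\lambda F(z)$ for $\lambda\ge0$;
- concave in $b$ for each fixed $a$.

Then $V\in\mathcal K$. By Arzelà–Ascoli, $\mathcal K$ is compact under locally uniform convergence. Therefore *every nonempty closed subset of $\mathcal K$ has a minimal element for the pointwise order*: take an element whose integral over the unit ball is least.

### Step 1. Adding a fast oscillation

*If $F\in\mathcal K$ is admissible, $\sigma\in\Sigma$, $u$ is a trigonometric polynomial and $h\in L^1(\mathbb T^d)$, then*
$$\iint F\big(Ju(x)+h(x)c_\sigma(\theta)\big)\,d\theta\,dx\ge0.\tag{4}$$

Since $F$ is Lipschitz, we may assume that $h$ is a trigonometric polynomial. Take cubes $Q_j$ that produce $\sigma$. For large $j$ and $n\in Q_j$, put
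$$g_{n,\theta}(x)=h(x)\sum_\pm(\pm|n|)^{-l}e^{\pm i(n\cdot x+\theta)},\qquad h_{\pm n}(x)=\sum_q m(q\pm n)\hat h(q)e^{iq\cdot x}.$$
For each of the finitely many frequencies $q$ of $h$, we have $(\pm|n|)^{-l}p(q\pm n)\to v$ uniformly for $n\in Q_j$. Since $m$ is bounded, it follows that
$$Jg_{n,\theta}(x)=\sum_\pm e^{\pm i(n\cdot x+\theta)}\big(h(x)v,\ h_{\pm n}(x)v\big)+o(1)$$
as $j\to\infty$, uniformly in $x$, $\theta$ and $n\in Q_j$.

Apply admissibility to $u+g_{n,\theta}$ and integrate in $\theta$. For each fixed $x$, replace $\theta$ by $\theta-n\cdot x$. This gives
$$\iint F\Big(Ju+\sum_\pm e^{\pm i\theta}\big(hv,\ h_{\pm n}v\big)\Big)\,d\theta\,dx\ge-o(1).$$
Only the $b$-component of the argument depends on $n$, and $F$ is concave in $b$. Average over $n\in Q_j$. By Jensen's inequality, the estimate remains true with $h_{\pm n}$ replaced by $\mathbb E_{n\in Q_j}h_{\pm n}$. By (3), these averages converge uniformly to $\gamma_\pm h$. This proves (4).

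### Step 2. A sub-mean inequality

*Some $F\in\mathcal K$ satisfies*
$$F(z)\le\int F\big(z+tc_\sigma(\theta)\big)\,d\theta\qquad\text{for all }z\in H^2,\ t\in\mathbb R,\ \sigma\in\Sigma.\tag{5}$$

The admissible members of $\mathcal K$ form a closed set containing $V$. Let $F$ be a minimal one. Fix $\sigma$ and put
$$\widetilde F(z)=\inf_{t\in\mathbb R}\int F\big(z+tc_\sigma(\theta)\big)\,d\theta\ \le\ F(z).$$
By (4) with $u=0$ and $h$ constant, $\widetilde F(0)=0$. Each function of $z$ in the infimum is $1$-Lipschitz and concave in $b$, so $\widetilde F$ is finite and has both properties. Rescaling $t$ shows that it is positively homogeneous. Thus $\widetilde F\in\mathcal K$.

To see that $\widetilde F$ is admissible, fix $u$ and $\varepsilon>0$. Partition $\mathbb T^d$ into finitely many Borel sets on each of which $Ju$ varies by at most $\varepsilon$. On each set, let $h$ be a constant $t$ that attains the infimum defining $\widetilde F(Ju(x))$ to within $\varepsilon$ at one point $x$ of that set. Then, for every $x$,
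$$\int F\big(Ju(x)+h(x)c_\sigma(\theta)\big)\,d\theta\le\widetilde F(Ju(x))+3\varepsilon .$$
By (4), $\int\widetilde F(Ju)\,dx\ge-3\varepsilon$. So $\widetilde F$ is admissible. Minimality gives $\widetilde F=F$, which is (5).

### Step 3. Linearity along the vectors $y_\sigma$

*Some $G\in\mathcal K$ satisfies (5) and also*
$$G(z+ty_\sigma)=G(z)+tG(y_\sigma)\qquad\text{for all }z\in H^2,\ t\in\mathbb R,\ \sigma\in\Sigma.\tag{6}$$

The members of $\mathcal K$ satisfying (5) form a closed set, which is nonempty by Step 2. Let $G$ be a minimal one; admissibility is no longer required. Fix $\sigma$ and $z$, and write $y=y_\sigma$ and $\varphi(s)=G(z+sy)$.

The first component of $w_\sigma$ is zero, so $G$ is concave along $w_\sigma$. Pairing $\theta$ with $-\theta$ in (5) therefore gives
$$\varphi(s)\le\int\varphi(s+t\cos\theta)\,d\theta\qquad(s,t\in\mathbb R).$$
This forces $\varphi$ to be convex. Indeed, the inequality survives mollification, and for smooth $\varphi$ its right side is $\varphi(s)+\frac14t^2\varphi''(s)+o(t^2)$.

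The slope of $\varphi$ at $+\infty$ is $\lim_{s\to\infty}G(z/s+y)=G(y)$. By convexity,
$$G_s(z):=G(z+sy)-sG(y)$$
is nonincreasing in $s$. For $s\ge0$ it equals $G(z+sy)-G(sy)$, which is at least $-\|z\|$. Hence it has a finite limit $G_\infty(z)\le G(z)$ as $s\to\infty$.

Each $G_s$ is $1$-Lipschitz, is concave in $b$ and satisfies (5), so the same holds for $G_\infty$. The identity $G_s(\lambda z)=\lambda G_{s/\lambda}(z)$, for $\lambda>0$, shows that $G_\infty$ is positively homogeneous. Thus $G_\infty\in\mathcal K$, and minimality gives $G_\infty=G$. Letting $s\to\infty$ in
$$G_s(z+ty)=G_{s+t}(z)+tG(y)$$
proves (6).

### Step 4. Conclusion

Use (5) at $z=0$ and $t=1$, then (6), then $G\le V$:
$$0\le\int G(y_\sigma\cos\theta+w_\sigma\sin\theta)\,d\theta=\int G(w_\sigma\sin\theta)\,d\theta\le-\frac2\pi\,|\gamma_+-\gamma_-|\,|v(\omega)|.$$
So $\gamma_+=\gamma_-$, and $y_\sigma=2\big(v(\omega),\gamma_+v(\omega)\big)$.

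By (6), $G$ is real-linear on the real span $E$ of the vectors $y_\sigma$. If $(0,b)\in E$, then
$$0=G(0,b)+G(0,-b)\le-2|b|,$$
so $b=0$. Hence $E$ lies in the graph of a real-linear map $L:H\to H$, and $\gamma_+v(\omega)=Lv(\omega)$ for every triple.

The coordinates of $Lv(\xi)$ are homogeneous polynomials of degree $l$ in $\xi\in\mathbb R^d$, possibly zero. Let $R_k(\xi)$ be the coordinate whose index corresponds to the monomial $\xi_k^l$. Then
$$\gamma_+\,\omega_k^l=R_k(\omega)\qquad\text{for all }\sigma\in\Sigma,\ 1\le k\le d.\tag{7}$$
Every $\omega$ occurs in $\Sigma$, so $\xi_k^lR_1=\xi_1^lR_k$ on the sphere, and hence identically.

Taking $k=2$ shows that $\xi_1^l$ divides $R_1$. Thus $R_1=\gamma\xi_1^l$ for a constant $\gamma$, and then $R_k=\gamma\xi_k^l$ for all $k$. Choosing $k$ with $\omega_k\ne0$ in (7) gives $\gamma_+=\gamma$ for every triple. This proves Theorem 2, and with it Theorem 1. ∎

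## 4. A by-product

This section is not needed for Theorem 1. For multipliers of $W^{l,1}(\mathbb T^d)$, the Wiener property is proved in [CW] for the balls $B(t\omega,\varepsilon t)$ with $0<\varepsilon<1/2$. For $W^{l,\infty}(\mathbb T^d)$ it is proved for radii of sublinear growth. Theorem 2 gives it for all balls with radii tending to infinity, wherever their centres lie, as a special case of the following statement.

**Corollary 3.** *Let $m(D)$ be bounded on one of the three spaces in Theorem 1. There is $\gamma\in\mathbb C$ such that $\mathbb E_{n\in S_j}m(n)\to\gamma$ whenever the finite nonempty sets $S_j\subset\mathbb Z^d$ satisfy $|S_j\triangle(S_j+q)|/|S_j|\to0$ for every $q\in\mathbb Z^d$.*

*Proof.* As in Section 2, $m$ satisfies (1). Take $\gamma$ from Theorem 2, and let $m_r(\nu)$ be the average of $m$ over $\nu+\{1,\dots,r\}^d$.

Given $\varepsilon>0$, there is an $r$ such that $|m_r(\nu)-\gamma|\le\varepsilon$ whenever $|\nu|\ge r^2$. Otherwise we could choose a violating cube for each $r$ and extract an escaping subsequence, contradicting Theorem 2.

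The hypothesis on $S_j$ implies that $\mathbb E_{S_j}(m-m_r)\to0$. It also implies that $|S_j|\to\infty$, so the finitely many points with $|\nu|<r^2$ do not affect the limit. Hence $\limsup_j|\mathbb E_{S_j}m-\gamma|\le\varepsilon$. ∎
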